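\documentclass[leqno,11pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,booktabs,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Proj}{\mathbb{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lcm}{lcm}

\begin{document}
\title{Mutation Classes of Fake Weighted Projective Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We determine the mutations of a fake weighted projective space, and the varieties that they produce, from its class group. We then prove that, in every dimension, the spaces reached by sequences of mutations of bounded multiplicity are governed by finitely many systems of Markov-type equations. As an application, we show that a mutation class of weighted projective spaces has one minimal member in dimension at most three, finitely many in dimension four, and possibly infinitely many in higher dimensions.
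\end{abstract}
\maketitle

\section{Introduction}
In this paper we describe the fake weighted projective spaces that can be reached from a given one by repeated mutation. Mutations of lattice polytopes were introduced by Akhtar, Coates, Galkin, and Kasprzyk~\cite{ACGK12} in the study of mirror symmetry, and Ilten~\cite{Ilt12} proved that the toric varieties at the two ends of a mutation are fibres of one flat family. For triangles the picture is well understood. Extending work of Hacking and Prokhorov~\cite{HP10}, Akhtar and Kasprzyk~\cite{AK16} showed that the weights in a mutation class come from a single Markov-type equation and form a tree with a unique minimal element. Hausen and Kir\'aly~\cite{HK24} classified the planes of integral degree together with their class groups.

In higher dimensions, Coates, Gonshaw, Kasprzyk, and Nabijou determined the shape of a mutation between simplices. Their main theorem~\cite[Theorem~4.6]{CGKN14} gives the weights and multiplicity after one step, and they observe that the argument leading to a Diophantine equation breaks down beyond dimension two~\cite[Remark~5.3]{CGKN14}. Cho~\cite{Cho26} has recently recovered an equation for sequences made up entirely of mutations over facets. DeVleming~\cite{DeV19} and DeVleming, Li, and Torres~\cite{DLT26} have found particular Markov-type families of weighted projective spaces that deform to $\Proj^n$. As far as we know, there has been no general description of sequences of mutations over arbitrary faces, even for weighted projective spaces.

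We first sharpen the formula of~\cite{CGKN14} so that it decides whether a mutation exists and identifies the resulting variety (Theorem~\ref{thm:onestep}). Our main result (Theorem~\ref{thm:main}) treats arbitrarily many steps. Fix $\mu\geq1$, and allow all mutations between simplices in which no two-dimensional face is a dilation, by a factor exceeding $\mu$, of a lattice triangle. This includes all mutations between spaces of multiplicity at most $\mu$. We prove that each class is a finite, computable union of families, each parametrised by solutions to a system of independent Markov-type equations in three variables, and that membership of a class is decidable. The finiteness comes from a mutation invariant that is a sum of positive terms (Proposition~\ref{prop:invariants}). The finiteness statement fails if no bound $\mu$ is imposed, and we do not determine what replaces it (Remark~\ref{rem:unbounded}). In~\S\ref{sec:minimal} we find the dimensions in which the uniqueness of minimal weights survives. In~\S\ref{sec:example} we compute the mutation graph of $\Proj(1,1,6,14,21)$, which was left open in~\cite[Remark~8.2]{CGKN14}.

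\section{Simplices and Class Groups}
Let $N$ be a lattice of rank $n\geq2$ with dual $M$, and set $V:=\{0,\ldots,n\}$. By a \emph{simplex} we mean an $n$-simplex $P\subset N\otimes\Q$ that has primitive lattice vertices $v_i$, $i\in V$, and contains the origin in its interior. It defines a fake weighted projective space $X$. The \emph{weights} are the coprime positive integers $\lambda_i$ with $\sum\lambda_iv_i=0$, and the \emph{multiplicity} $\mult(X)$ is the index in $N$ of the lattice generated by the $v_i$. Multiplicity one characterises weighted projective spaces. Put $h:=\sum\lambda_i$ and $\beta_i:=\lambda_i/h$.

We embed $M$ in $\Z^V$ by $u\mapsto(u(v_i))_{i\in V}$. Then $\Cl(X)=\Z^V/M$, and the basis vector $e_i$ maps to the class $D_i$ of the $i$th toric divisor~\cite[Theorem~4.1.3]{CLS11}. The group $\Cl(X)$ and its elements $D_i$ determine $M\subset\Z^V$, and hence determine $P$ up to isomorphism. The torsion subgroup is the kernel of the degree map $D_i\mapsto\lambda_i$, and has order $\mult(X)$. For $T\subseteq V$ we write $\lambda_T$, $\beta_T$, $e_T$, $D_T$ for the corresponding sums over $T$. The normalised volume of $P$ is
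\[
\Vol(P)=h\cdot\mult(X)=[\Cl(X):\Z D_V].
\]
Since $M$ has index $\mult(X)$ in $\lambda^\perp\cap\Z^V$, there are only finitely many simplices of bounded volume, and they can be listed.

\begin{definition}
For $T\subseteq V$ with $|T|\geq2$, let $\ell_T$ be the largest integer such that $v_i-v_j\in\ell_TN$ for all $i,j\in T$. We say that $P$ is \emph{$\mu$-bounded} if $\ell_T\leq\mu$ whenever $|T|\geq3$.
\end{definition}

Thus $\ell_{ij}:=\ell_{\{i,j\}}$ is the lattice length of an edge, and $\ell_T$ is the greatest common divisor of the lengths of the edges in any spanning tree on $T$.

\begin{lemma}\label{lem:ell}
The length $\ell_{ij}$ is the order of $\Cl(X)/\langle D_i+D_j,\ D_k\mid k\neq i,j\rangle$. If $|T|\geq3$ then $\ell_T\mid\mult(X)$. In particular $P$ is $\mu$-bounded for every $\mu\geq\mult(X)$.
\end{lemma}
\begin{proof}
The map $m\mapsto m_i-m_j$ identifies $\Z^V/\langle e_i+e_j,\ e_k\mid k\neq i,j\rangle$ with $\Z$, and takes $M$ onto $\ell_{ij}\Z$. For distinct $i,j,k\in T$, the map $m\mapsto(m_i-m_k,m_j-m_k)$ induces a surjection $\Cl(X)\to(\Z/\ell_T)^2$. The cokernel of its restriction to a free summand $\Z$ has order divisible by $\ell_T$, and is a quotient of the torsion subgroup.
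\end{proof}

\section{A Single Mutation}
We need the definition of mutation~\cite{ACGK12} only when both polytopes are simplices, where it takes the following form.

\begin{definition}\label{defn:mutation}
Let $a\in V$ and $I\subseteq V\setminus\{a\}$, with $k:=|I|\geq2$. Set
\[
S:=I\cup\{a\},\qquad r:=\lambda_I/\lambda_a,\qquad B:=\ell_I,\qquad A:=rB.
\]
We say that $P$ \emph{admits} the mutation $(a,I)$ if $w:=Ae_a-Be_I$ lies in $M$. In this case choose a \emph{base} $o\in I$, and let $P'$ have vertices
\begin{equation}\label{eq:vertices}
v_a':=v_o,\qquad v_i':=v_a+r(v_i-v_o)\quad(i\in I),\qquad v_j':=v_j\quad(j\notin S).
\end{equation}
We call $a$ the \emph{apex}, $S$ the \emph{support}, and $r$ the \emph{ratio} of the mutation.
\end{definition}

By~\cite[Lemmas~4.1, 4.3, and~4.4]{CGKN14}, $P'$ is a simplex and a mutation of $P$, and every mutation between non-isomorphic simplices arises in this way. Their height function is the primitive vector on the ray through $w$, and their divisibility condition says that $w\in M$. We have interchanged their labels on $v_a'$ and $v_o'$.

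Primes will denote the data of $P'$. We have $M'=\phi(M)$, where $\phi$ is the linear map
\[
\phi(m)_a=m_o,\qquad\phi(m)_i=m_a+r(m_i-m_o)\quad(i\in I),\qquad\phi(m)_j=m_j\quad(j\notin S).
\]
Note that $\ell_I'=A$ and that $-\phi(w)=Be_a-Ae_I$. So $P'$ admits $(a,I)$, and applying it returns $P$. For $m\in M$, a change of base alters $\phi(m)$ by an integer multiple of $\phi(w)$. Hence $P'$, with its labels, is independent of $o$ up to isomorphism. We carry labels along any sequence of mutations, and forget them when counting simplices.

\begin{thm}\label{thm:onestep}
The simplex $P$ admits $(a,I)$ if and only if $\ell_ID_I\in\Z D_a$. Suppose that it does, let $Y$ be the variety defined by $P'$, and let $G\subseteq\Cl(X)$ be generated by $D_a$, $D_I$, the $BD_i$ for $i\in I$, and the $D_j$ for $j\notin S$. Then
\begin{equation}\label{eq:class}
\Cl(Y)\cong\Big(G\oplus\bigoplus_{i\in I}\Z E_i\Big)\Big/\Big\langle\sum_{i\in I}E_i-D_a,\ \ AE_i-BD_i\ (i\in I)\Big\rangle,
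\end{equation}
with $D_a'=D_I$, $D_i'=E_i$ for $i\in I$, and $D_j'=D_j$ for $j\notin S$. In particular:
\begin{equation}\label{eq:weights}
\beta_a'=r\beta_a=\beta_I,\qquad\beta_i'=\beta_i/r,\qquad\beta_j'=\beta_j,\qquad\Vol(P')=r^{k-1}\Vol(P).
\end{equation}
\end{thm}
\begin{proof}
If $BD_I=tD_a$ then taking degrees gives $t=A$. This proves the first claim.

For $t\in\{A,B\}$ let $\Lambda_t\subseteq\Z^V$ consist of the vectors whose entries on $I$ are congruent modulo $t$. It has index $t^{k-1}$. We have $G=\Lambda_B/M$ and $\phi(\Lambda_B)=\Lambda_A$, so $\phi$ embeds $G$ in $\Cl(Y)$ with index $A^{k-1}$. This embedding sends $D_a\mapsto D_I'$, $D_I\mapsto D_a'$, $D_j\mapsto D_j'$, and $BD_i\mapsto AD_i'$; for $i=o$ the last assertion uses the relation $BD_a'=AD_I'$. It therefore extends, by $E_i\mapsto D_i'$, to a surjection from the right-hand side of~\eqref{eq:class} onto $\Cl(Y)$. The surjection is injective on $G$, which has index $A^{k-1}$ on both sides, so it is an isomorphism. It identifies $D_V$ with $D_V'$, and~\eqref{eq:weights} follows by taking degrees and indices.
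\end{proof}

The formulas~\eqref{eq:weights} are equivalent to~\cite[Theorem~4.6]{CGKN14}. For weighted projective spaces everything can be read off from the weights.

\begin{cor}\label{cor:wps}
Let $X=\Proj(\lambda_0,\ldots,\lambda_n)$. Then $B=\gcd\{\lambda_I,\ \lambda_j\mid j\notin I\}$ if $k=2$, and $B=1$ if $k\geq3$. The mutation $(a,I)$ exists if and only if $\lambda_a\mid B\lambda_I$, and in that case
\[
\Cl(Y)\cong\Z\oplus(\Z/A)^{k-2}\oplus\Z/g,\qquad\text{where }g:=\gcd\{A,\ \lambda_i\mid i\in I\}.
\]
\end{cor}
\begin{proof}
Only the last claim needs proof. Here $G=B\Z\subseteq\Z=\Cl(X)$. The inclusion $G\subset\Q$ extends to $\Cl(Y)$ by $E_i\mapsto B\lambda_i/A$, with kernel the torsion subgroup. The torsion subgroup is therefore isomorphic to the kernel of $\Cl(Y)/G\to\Q/G$. This is a homomorphism $(\Z/A)^{k-1}\to\Z/A$ whose image is generated by $g$, and in a suitable basis it is $g$ times the first co-ordinate.
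\end{proof}

\begin{example}
The weights and multiplicity alone cannot detect whether a mutation is trivial. Let $P$ have vertices $(1,0,4)$, $(-2,-1,-4)$, $(2,-1,-4)$, $(-2,3,-4)$, in this order. Its weights are $(4,2,1,1)$. It admits $(0,\{1,2,3\})$ with $r=1$, so $P'$ has the same weights and multiplicity. The vertices of $P'$ are $(-2,-1,-4)$, $(1,0,4)$, $(5,0,4)$, $(1,4,4)$. Now $v_0-\frac14(v_2-v_1)\in4N$, whereas $v_0'-\frac14(v_i'-v_1')\notin4N$ for $i=2,3$. An isomorphism must respect weights, so $P\not\cong P'$.

Thus a non-trivial multiplicity-preserving mutation need not be over an edge, and~\cite[Theorem~5.1]{CGKN14} needs a small correction. Its proof, together with~\eqref{eq:weights}, shows that a mutation with $k\geq3$ preserves multiplicity exactly when $r=1$. For weighted projective spaces the statement given there is unaffected.
\end{example}

\section{Invariants of Mutation}
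\begin{lemma}\label{lem:lengths}
Let $P$ admit $(a,I)$. For $i,i'\in I$ and $j,j'\notin S$ we have
\[
\ell'_{ii'}=r\ell_{ii'},\qquad\ell'_{ai}=\ell_{ai},\qquad\ell'_{aj}=\ell_{ij},\qquad\ell'_{ij}=\ell_{aj},\qquad\ell'_{jj'}=\ell_{jj'}.
\]
In particular $\ell_{ij}$ does not depend on $i\in I$. Moreover $\ell_{ij}\mid B$ and $\ell_{ai}\mid A+B$.
\end{lemma}
\begin{proof}
Take $o=i$ in~\eqref{eq:vertices}, so that $v_a'=v_i$ and $v_i'=v_a$. For the divisibilities, evaluate $w$ on $v_j-v_i$ and $v_a-v_i$.
\end{proof}

Let $L:=\{m\in\Z^V\mid m_i\equiv m_j\bmod\ell_{ij}\text{ for all }i\neq j\}$. Since $e_V\in L$, there is a positive integer $q=q(P)$ such that $\{\beta\cdot m\mid m\in L\}=\frac1q\Z$.

\begin{prop}\label{prop:invariants}
Every mutation between simplices preserves the three quantities
\[
\Vol(P)\prod_{i\in V}\beta_i,\qquad q(P),\qquad\gamma(P):=\sum_{i<j}\ell_{ij}^2\beta_i\beta_j.
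\]
\end{prop}
\begin{proof}
The first is the reciprocal of the degree, and its invariance is immediate from~\eqref{eq:weights}.

Let $m\in L$ and $m':=\phi(m)$. For $i\in I$ write $m_i-m_o=Bt_i$ with $t_i\in\Z$, so that $m_i'=m_a+At_i$ is an integer. With indices as in Lemma~\ref{lem:lengths}:
\begin{align*}
m_i'-m_{i'}'&=r(m_i-m_{i'}),&m_i'-m_a'&=m_a-m_i+(A+B)t_i,\\
m_a'-m_j'&=m_o-m_j,&m_i'-m_j'&=m_a-m_j+At_i.
\end{align*}
Since $\ell_{aj}$ divides $w(v_a-v_j)=A$, that lemma gives $m'\in L'$. By symmetry $\phi(L)=L'$. Also $\beta'\cdot\phi(m)=\beta\cdot m$ by~\eqref{eq:weights}, and so $q'=q$.

By Lemma~\ref{lem:lengths} and~\eqref{eq:weights}, each term of $\gamma$ with both or neither of its indices in $S$ is unchanged. For $j\notin S$, the terms joining $j$ to $S$ sum to $\beta_j(\ell_{aj}^2\beta_a+\ell_{oj}^2\beta_I)$, and the mutation interchanges these two summands.
\end{proof}

The vector $\big(\prod_{j\neq i}\ell_{ij}\big)e_i$ lies in $L$. Hence:
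\begin{equation}\label{eq:beta}
\text{if every edge at $v_i$ has length at most $K$, then }\beta_i\geq1/(qK^n).
\end{equation}
By Proposition~\ref{prop:invariants}, a bound on edge lengths within a mutation class therefore gives an explicit bound on volume.

\begin{remark}
For a triangle, $(-K_X)^2\gamma(P)$ is the sum over the edges of length divided by height, and its invariance also follows from that of singularity content~\cite{AK14}. In general $\gamma$ is analogous to the sum over edges in the combinatorial Libgober--Wood identity~\cite{BS17}.
\end{remark}

\section{Mutations With Fixed Support}
Fix $S\subseteq V$ with $|S|\geq3$. For $i\in S$ set
\[
z_i:=\ell_{S\setminus\{i\}}/\ell_S,\qquad\Pi_S:=\prod_{i\in S}z_i,\qquad c_i:=\beta_i\Pi_S/z_i^2.
\]
Then $(z_i)$ is a solution in positive integers to the equation
\begin{equation}\label{eq:markov}
\sum_{i\in S}c_iz_i^2=\beta_S\prod_{i\in S}z_i.
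\end{equation}
We call the numbers $z_i$ and $\beta_i/\beta_S$ the \emph{local data} of $S$, and call $a\in S$ \emph{admissible} if $P$ admits $(a,S\setminus\{a\})$. For $S=V$, parts~(i) and~(ii) of the next lemma are essentially results of Cho~\cite{Cho26}. Part~(iii) is the usual Markov descent argument, as in~\cite{AK16}.

\begin{lemma}\label{lem:vieta}
Consider a mutation with support $S$, apex $a$, and ratio $r$.
\begin{enumerate}
\item It fixes the equation~\eqref{eq:markov} and the $z_i$ with $i\neq a$, and replaces $z_a$ by $rz_a$. This is the Vieta involution, which exchanges the two roots of~\eqref{eq:markov} as a quadratic in $z_a$.
\item It does not change the set of admissible elements of $S$.
\item If $r\geq1$ then every mutation of $P'$ with support $S$ and apex $b\neq a$ has ratio greater than $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
The numbers $\ell_S$ and $\ell_{S\setminus\{b\}}$, $b\neq a$, can be computed from edges at $a$, so they are unchanged. Hence $z_a'=rz_a$, and~\eqref{eq:weights} shows that $\beta_S$ and the $c_i$ are fixed. Since $c_az_az_a'=\beta_I\Pi_S=\sum_{i\in I}c_iz_i^2$, we obtain~(i).

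If $b\neq a$ is admissible then $te_b-\ell_{S\setminus\{b\}}e_S\in M$ for some $t$. With a base $o\neq b$, the map $\phi$ sends this to $rte_b-\ell_{S\setminus\{b\}}e_S$. So $b$ remains admissible, and~(ii) follows by symmetry. Finally, if $r\geq1$ then $\beta_a'\geq\beta_S/2$, so $\beta_b'<\beta_S/2$. This proves~(iii).
\end{proof}

\begin{definition}
A mutation $(b,J)$ is \emph{independent} of $S$ if its support is disjoint from $S$ or if $S\subseteq J$. Elements $i,i'\in S$ are \emph{twins} if $\ell_{ij}=\ell_{i'j}$ for all $j\notin S$. We say that $S$ is \emph{detached} if all of its elements are twins.
\end{definition}

\begin{lemma}\label{lem:commute}\
\begin{enumerate}
\item A mutation independent of $S$ preserves the local data of $S$.
\item If $P$ admits a mutation with support $S$ and a mutation independent of $S$, then either can be performed after the other, and the two results agree.
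\item Mutations of both kinds preserve the twin relation on $S$.
\item Let $|S|=3$. If $S$ is not detached, then the apex of a mutation with support $S$ is determined by the twin relation. If $S$ is detached, then a mutation $(a,I)$ with support $S$ changes no $\ell_T$ with $T\neq I$.
\end{enumerate}
\end{lemma}
\begin{proof}
Parts~(i) and~(iii) follow directly from Lemma~\ref{lem:lengths} and~\eqref{eq:weights}. The two elements of $I$ are twins, which gives the first claim in~(iv). If $S$ is detached then only the edge $I$ changes length, and every $T\neq I$ has a spanning tree avoiding this edge.

For~(ii), let the mutations be $(a,I)$ and $(b,J)$, and mark the data of the second with a tilde. The claim is clear for disjoint supports, so let $S\subseteq J$. Since $\tilde w$ is constant on $S$, we have $\phi(\tilde w)=\tilde w$. The edges $ai$ and $aj$ of $P$, for $i\in I$ and $j\in J\setminus S$, have the same lengths as the edges $ai$ and $oj$ of $P'$. Thus $\ell_J'=\ell_J$, and $P'$ admits $(b,J)$.

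In the other order, perform $(b,J)$ with base $a$. Then $\ell_I$ becomes $\tilde rB$, and
\[
\tilde rw=\tilde\phi(w)+(A/\tilde B)\,\tilde\phi(\tilde w).
\]
Here $\tilde B=\ell_J$ divides $\ell_I=B$ and $w(v_a-v_o)=A+B$, so it divides $A$. Hence $\tilde rw\in\tilde\phi(M)$, and $(a,I)$ is admitted.

Neither mutation changes the ratio of the other. The mutation $(b,J)$, with base $a$ in $P$ or with base $o$ in $P'$, replaces $v_b$ by the point $v_a=v_o'$ and applies the map $v\mapsto v_b+\tilde r(v-v_a)$ to the vertices indexed by $J$. This map commutes with the affine combinations~\eqref{eq:vertices}, so the two results agree.
\end{proof}

\begin{definition}
Let $R$ be a simplex and let $S_1,\ldots,S_t$, $t\geq0$, be pairwise disjoint detached triples. The associated \emph{Markov family} is the set of simplices obtained from $R$ by sequences of mutations with supports among $S_1,\ldots,S_t$.
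\end{definition}

Lemmas~\ref{lem:vieta} and~\ref{lem:commute} describe the weights in such a family exactly. On each triple, independently of the others, $(z_i)$ runs through the orbit of one solution of~\eqref{eq:markov} under the Vieta involutions at the elements admissible in $R$, and $\beta_i=c_iz_i^2/\Pi_S$. The remaining $\beta_j$ are constant. So are all the $\ell_T$ with $|T|\geq3$, and so the family is $\mu$-bounded if $R$ is.

\section{Sequences of Mutations}
Fix a $\mu$-bounded simplex $P$. Let $\cC_\mu(P)$ be the set of simplices joined to $P$ by a \emph{path}, meaning a sequence of mutations through $\mu$-bounded simplices. Write $q$ and $\gamma$ for the invariants of this class. For an edge $e\subset V$ of a member $Q$ of the class, set
\[
g_e:=\lcm\{\ell_{e\cup\{j\}}\mid j\notin e\}\leq\mu^{n-1},\qquad x_e:=\ell_e/g_e.
\]
Call $e$ \emph{long} if $x_e>2\mu$, and let $\Gamma(Q)$ be the graph on $V$ formed by the long edges. Every other edge has length at most $\nu:=2\mu^n$. A component of $\Gamma(Q)$ is \emph{large} if it has at least three vertices.

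\begin{lemma}\label{lem:long}
Let $(a,I)$ be a mutation from $Q$ to $Q'$ in $\cC_\mu(P)$, with support $S$.
\begin{enumerate}
\item Every edge with exactly one end in $S$ has length at most $\mu$, in both $Q$ and $Q'$.
\item Every other edge $e\neq I$ has $x_e'=x_e$.
\item Let $U$ be a large component of $\Gamma(Q)$. Either $U=S$ and $|U|=3$, or the mutation is independent of $U$ and $U$ is a component of $\Gamma(Q')$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use Lemma~\ref{lem:lengths} and its indices throughout. Since $\ell_{ij}\mid B$ we have $\ell_{ij}=\ell_{I\cup\{j\}}\leq\mu$. By symmetry $\ell_{aj}=\ell'_{ij}\leq\mu$. This proves~(i).

If $e$ is disjoint from $S$ then the mutation merely interchanges the values $\ell_{e\cup\{a\}}$ and $\ell_{e\cup\{i\}}$. If $e=\{a,i\}$ then it fixes $\ell_{e\cup\{j\}}=\gcd\{\ell_{aj},\ell_{ij}\}$ and $\ell_{e\cup\{i'\}}=\gcd\{\ell_{ai},\ell_{ai'}\}$. In both cases $\ell_e$ and $g_e$ are unchanged. Now let $e\subsetneq I$, so that $\ell_e'=r\ell_e$. Write $\lcm\{\ell_{e\cup\{i\}}\mid i\in I\setminus e\}=Bs$ and $t:=\ell_{e\cup\{a\}}$. The mutation fixes $s$ and $t$. Since $\ell_{e\cup\{j\}}\mid B$ we have $g_e=\lcm\{Bs,t\}$, and likewise $g_e'=\lcm\{As,t\}$. But $t\mid A+B$, so $\gcd\{As,t\}=\gcd\{Bs,t\}$ and $g_e'=rg_e$. This proves~(ii).

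By~(i), $U$ is disjoint from $S$ or contained in $S$. If $U\subseteq S$ and $|I|=2$ then $U=S$. If $U\subseteq S$ and $|I|\geq3$ then $A,B\leq\mu$, so $\ell_{ai}\leq2\mu$. Thus no long edge ends at $a$, and $U\subseteq I$. In the independent cases $U$ remains a component by~(i) and~(ii).
\end{proof}

\begin{lemma}\label{lem:small}
Set $K_0:=q^2\gamma\nu^{4n}+\nu$ and $K_1:=qK_0^{n+1}$, and let $Q\in\cC_\mu(P)$.
\begin{enumerate}
\item Every edge not contained in a large component of $\Gamma(Q)$ has length at most $K_0$.
\item If a mutation from $Q$ to $Q'$ in $\cC_\mu(P)$ is supported on a triple $S$ that is not a component of $\Gamma(Q)$, then every edge of $Q'$ meeting $S$ has length at most $K_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
For~(i) we may assume that $e=\{i,j\}$ is long, and so is itself a component. Let $\Delta\leq\nu^{2n}$ be the product of the lengths of the edges that share exactly one end with $e$. The vectors $\Delta\ell_ee_i$, $\Delta\ell_ee_j$, and $\Delta(e_i+e_j)$ lie in $L$. Hence $s:=q\Delta\ell_e\beta_i$ and $t:=q\Delta\ell_e\beta_j$ are positive integers, and $\ell_e\mid s+t$. Every term of $\gamma$ is positive, so $st\leq q^2\Delta^2\gamma$. Therefore $\ell_e\leq s+t\leq st+1\leq K_0$.

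In~(ii), $S$ is a union of components by Lemma~\ref{lem:long}(i), and none of these is large. So all edges of $Q$ meeting $S$ have length at most $K_0$. The only new length is $A=B\beta_I/\beta_a$, which is at most $K_1$ by~\eqref{eq:beta}.
\end{proof}

Along a path $P=P_0,P_1,\ldots$, a \emph{lifetime} of $U\subseteq V$ is a maximal interval of times $s$ at which $U$ is a large component of $\Gamma(P_s)$. By Lemma~\ref{lem:long}(iii), each step within a lifetime has support $U$ or is independent of $U$. Thus $U$ is detached either throughout the lifetime or at no point of it. The number $\Pi_U$ changes only at the steps with support $U$, where it is multiplied by the ratio.

\begin{lemma}\label{lem:path}
Let $K\geq K_1$ bound the edge lengths of $P$, and consider any path starting at $P$.
\begin{enumerate}
\item At the start of any lifetime of a triple $U$ we have $\Pi_U\leq K^3$.
\item Every edge of $P_s$ that is not contained in a detached three-vertex component of $\Gamma(P_s)$ has length at most $K':=q\mu^nK^{n+3}$.
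\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:long}(iii) to the reversed path. It shows that a lifetime of $U$ starts either at time $0$ or, if $|U|=3$, just after a mutation with support $U$. By Lemma~\ref{lem:small}(ii), all edges meeting $U$ then have length at most $K$. This proves~(i).

By Lemma~\ref{lem:small}(i), it remains to bound an edge $e$ in a large component $U$. If $|U|\geq4$ then $x_e$ has not changed since time $0$, so $\ell_e\leq\mu^{n-1}K$. Suppose that $|U|=3$ and $U$ is not detached. By Lemma~\ref{lem:commute}, all steps with support $U$ in this lifetime have the same apex, and their ratios are alternately $r$ and $1/r$. Here $r$ is determined by the local data at the start of the lifetime, so $r\leq qK^n$ by~\eqref{eq:beta}. Hence $\ell_e\leq\mu\Pi_U\leq K'$.
\end{proof}

We can now prove our main theorem.

\begin{thm}\label{thm:main}
Let $P$ be a $\mu$-bounded simplex of any dimension $n\geq2$.
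\begin{enumerate}
\item The class $\cC_\mu(P)$ is the union of finitely many Markov families.
\item There is an algorithm which, given $P$ and $\mu$, lists these families, and decides whether a given simplex lies in $\cC_\mu(P)$.
\end{enumerate}
In particular, the fake weighted projective spaces reached from a given one through spaces of multiplicity at most $\mu$ lie in finitely many Markov families.
\end{thm}
\begin{proof}
We will use the following interchange. Suppose that a step supported on a detached triple $U$ is followed by a step independent of $U$. By Lemma~\ref{lem:commute}(ii), applied to the middle simplex, the two steps can be performed in the opposite order. The new middle simplex differs from the final one by a mutation supported on the detached triple $U$, so it is $\mu$-bounded by Lemma~\ref{lem:commute}(iv).

Take a path from $P$ to $Q$, and let $S_1,\ldots,S_t$ be the detached three-vertex components of $\Gamma(Q)$. For each $p$, mark the steps with support $S_p$ that lie within the final lifetime of $S_p$. Every unmarked step that comes after one of these is independent of $S_p$. By interchanges we may therefore move all the marked steps to the end of the path, preserving their order. Let $R\in\cC_\mu(P)$ be the simplex reached just before them. Then $Q$ lies in the Markov family of $R$ and $S_1,\ldots,S_t$, and this family is contained in $\cC_\mu(P)$.

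An edge of $R$ that is not inside any $S_p$ has the same length as in $Q$, which is at most $K'$. The local data of $S_p$ in $R$ are obtained from those in $Q$ by undoing the marked steps, so they agree with the local data at the start of the lifetime. Hence the edges of $R$ inside $S_p$ have length at most $\mu K^3\leq K'$. By~\eqref{eq:beta} and Proposition~\ref{prop:invariants}, $\Vol(R)$ is explicitly bounded in terms of $P$ and $\mu$. There are thus finitely many possibilities for $R$, which proves~(i).

For~(ii), let $Q\in\cC_\mu(P)$, enlarge $K$ so that it also bounds the edge lengths of $Q$, and take a shortest path from $P$ to $Q$. Consider a lifetime of a detached triple $U$. Successive steps with support $U$ in this lifetime have different apexes, since otherwise we could bring them together by interchanges and cancel them. The steps between them preserve the local data of $U$. So by Lemma~\ref{lem:vieta}(iii), once one ratio is at least $1$, all later ratios exceed $1$. The maximum of $\Pi_U$ is therefore attained at an end of the lifetime. Lemma~\ref{lem:path}(i), applied to the path and to its reverse, now gives $\Pi_U\leq K^3$ throughout.

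It follows that every edge of every simplex on the path has length at most $K'$, and so the volumes on the path are explicitly bounded in terms of $P$, $Q$, and $\mu$. Membership of $\cC_\mu(P)$ can thus be decided by a finite search. To list the families, apply this test to each candidate for $R$, and take all collections of disjoint detached triples in those that pass. The last assertion follows from Lemma~\ref{lem:ell}.
\end{proof}

\begin{remark}\label{rem:unbounded}
For $n\geq3$ the bound $\mu$ cannot be dropped from Theorem~\ref{thm:main}(i). Take $X=\Proj^n$ and $S=V$. Every element of $S$ is admissible, and~\eqref{eq:markov} is the Markov--Hurwitz equation $\sum z_i^2=(n+1)\prod z_i$. By Lemma~\ref{lem:vieta}(iii) the numbers $z_i=\ell_{V\setminus\{i\}}$ are unbounded under mutation, whereas they are constant on any Markov family. We do not know whether it is decidable that two simplices are connected when no bound is imposed.
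\end{remark}

\section{Minimal Weighted Projective Spaces}\label{sec:minimal}
For a weighted projective space $X$, let $\cW(X)$ be the graph of weighted projective spaces joined to $X$ by mutations through weighted projective spaces, as studied in~\cite[\S\S7--8]{CGKN14}. Its members are $1$-bounded. By Corollary~\ref{cor:wps} and~\eqref{eq:weights}, a mutation between two distinct members has $k=2$, $r\neq1$, and $h'=rh$. By Lemma~\ref{lem:long}(i):
\begin{equation}\label{eq:closed}
\text{no edge of length greater than $1$ has exactly one end in the support.}
\end{equation}
We call such a mutation a \emph{descent} if $r<1$; this forces $\ell_I=B>A\geq1$. A member of $\cW(X)$ is \emph{minimal} if it has no descent.

\begin{thm}
Let $X$ be a weighted projective space of dimension $n$.
\begin{enumerate}
\item If $n\leq3$ then $\cW(X)$ has exactly one minimal member.
\item If $n=4$ then $\cW(X)$ has finitely many minimal members, and may have more than one.
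\item If $n\geq5$ then $\cW(\Proj^n)$ has infinitely many minimal members.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Let $(a,I)$ and $(b,J)$ be different descents of one space, with results $Y_a$ and $Y_b$. At most one vertex lies outside the support $S$ of the first, so $J\subset S$ by~\eqref{eq:closed}; similarly $I$ lies in the support of the second. If $I\neq J$ then both supports equal $I\cup J$, and $\beta_a,\beta_b>\beta_S/2$ with $a\neq b$. This is impossible, so $I=J$.

The first descent preserves $\ell_I\beta_I$ and $\beta_b$, so $Y_a$ admits $(b,I)$ by Corollary~\ref{cor:wps}. By~\eqref{eq:weights} the result has the same volume and, up to order, the same weights as $Y_b$, so it is $Y_b$. Thus $Y_a$ and $Y_b$ are equal, or one descends to the other. By induction on $h$, all maximal sequences of descents from a given space end at the same place. Adjacent spaces therefore lead to the same minimal member.

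(ii) Take a shortest path in $\cW(X)$ from $X$ to a minimal member $Y$. By Lemma~\ref{lem:path}(ii) with $\mu=1$, it suffices to bound $\Pi_U$ for a three-vertex component $U$ of $\Gamma(Y)$. As $|V|=5$, no mutation over an edge is independent of $U$. So all steps in the final lifetime of $U$ have support $U$, and consecutive steps have different apexes. The last of them, if there are any, has ratio less than $1$ because $Y$ is minimal. By Lemma~\ref{lem:vieta}(iii) so do all the others, and $\Pi_U\leq K^3$.

For an example, $\Proj(225,5,145,3,42)$ descends both to $\Proj(100,5,145,2,28)$ and to $\Proj(9,1,29,3,42)$. In the first of these, the edges of length greater than $1$ have weights $\{5,145\}$ and $\{2,28\}$, and $B\lambda_I=150$ for both. In the second there is one such edge, with weights $\{1,29\}$ and $B\lambda_I=90$. In neither case does a weight greater than $\lambda_I$ divide $B\lambda_I$, so both spaces are minimal.

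(iii) In $\Proj^n$ the triples $\{0,1,2\}$ and $\{3,4,5\}$ are detached, all their elements are admissible, and~\eqref{eq:markov} is the Markov equation. Let $u_0=u_1=1$ and $u_{m+1}=3u_m-u_{m-1}$, and set $t_m:=u_mu_{m+1}$. Thus
\[
(t_0,\ldots,t_6)=(1,\ 2,\ 2\cdot5,\ 5\cdot13,\ 13\cdot34,\ 34\cdot89,\ 89\cdot233).
\]
Let $X_{m,l}$ be the member of this Markov family given by the solutions $(1,u_m,u_{m+1})$ and $(1,u_l,u_{l+1})$. Its volume is $(n+1)t_mt_l$, and
\[
(n+1)\beta=\Big(\frac1{t_m},\frac{u_m^2}{t_m},\frac{u_{m+1}^2}{t_m},\frac1{t_l},\frac{u_l^2}{t_l},\frac{u_{l+1}^2}{t_l},1,\ldots,1\Big).
\]
Hence $h=(n+1)\lcm\{t_m,t_l\}$ and $\mult(X_{m,l})=\gcd\{t_m,t_l\}$.

The sequence $(u_m)$ is purely periodic modulo $130$. So there are infinitely many $m\geq5$ with $(t_{m-1},t_m,t_{m+1})\equiv(t_4,t_5,t_6)$ modulo $130$. For such $m$, move from $X_{0,0}$ to $X_{m+1,0}$, then to $X_{m+1,3}$, then to $X_{m,3}$, changing one index by one at each step. Every space on this path has multiplicity one, so $X_{m,3}\in\cW(\Proj^n)$.

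In $X_{m,3}$ the edges of length greater than $1$ lie within the two triples and connect each of them. By~\eqref{eq:closed} a descent is supported on one of these triples, and so would lead to $X_{m-1,3}$ or $X_{m,2}$. These have multiplicities divisible by $13$ and $2$ respectively. Hence $X_{m,3}$ is minimal.
\end{proof}

\section{The Mutation Graph of $\Proj(1,1,6,14,21)$}\label{sec:example}
The graph $\cW(\Proj(1,1,6,14,21))$ is drawn to depth three in~\cite[\S8]{CGKN14}. We now find all of its members.

\begin{prop}
The graph $\cW(\Proj(1,1,6,14,21))$ consists of the following spaces.
\begin{enumerate}
\item $\Proj(x^2,y^2,\alpha,\alpha'xy,\alpha''xy)$, where $\{\alpha,\alpha',\alpha''\}=\{6,14,21\}$ and $(x,y)$ is obtained from $(1,1)$ by Vieta involutions of $x^2+y^2+\alpha=(\alpha+2)xy$.
\item $\Proj(49x^2,98y^2,147z^2,xyz,6xyz)$, where $(x,y,z)$ is obtained from $(1,1,1)$ by Vieta involutions of $x^2+2y^2+3z^2=6xyz$, passing only through solutions with $7\nmid xyz$.
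\item $\Proj(5x^2,30y^2,1225,98xy,147xy)$, where $(x,y)$ is obtained from $(1,1)$ by Vieta involutions of $x^2+6y^2+245=252xy$.
\end{enumerate}
\end{prop}
\begin{proof}
By Corollary~\ref{cor:wps} and Lemma~\ref{lem:vieta}, each list is traced out from its initial member by mutations supported on the triple $S$ of the first three vertices. The edges in $S$ have lengths $(x,y,1)$, $(x,y,z)$, and $(x,y,7)$ respectively. In~(i) and~(iii) the third vertex is not admissible initially, and so never becomes admissible.

The sum of the displayed weights equals the volume, so the multiplicity is their greatest common divisor. In~(i) we have $x\equiv y\equiv1$ modulo $\alpha$. In~(iii) we have $x\equiv y\equiv1$ modulo $5$ and $\gcd\{x,y\}=1$. In both cases the multiplicity is one. In~(ii), $x$ is coprime to $6$ and $\gcd\{x,y,z\}=1$, so the multiplicity is $\gcd\{49,xyz\}$. Thus each list consists of weighted projective spaces, and is closed under those mutations between weighted projective spaces that have support $S$.

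If two edges in $S$ have length greater than $1$, then by~\eqref{eq:closed} no other support is possible. This leaves six spaces. Table~\ref{tab:six} gives all their non-trivial mutations to weighted projective spaces, found using Corollary~\ref{cor:wps}. These stay within the three lists and connect them.
\end{proof}

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}\toprule
Weights & Mutations & List\\\midrule
$(1,1,6,14,21)$ & $(1;1,6)$, $(1;1,14)$, $(1;1,21)$ & (i)\\
$(1,21,132,308,484)$ & $(484;1,21)$, $(1;21,484)$ & (i)\\
$(1,14,90,225,315)$ & $(225;1,14)$, $(1;14,225)$ & (i)\\
$(1,6,49,98,147)$ & $(49;1,6)$, $(1;6,49)$ & (i)\\
 & $(49;98,147)$, $(98;49,147)$ & (ii)\\
$(2,12,49,147,392)$ & $(392;49,147)$, $(49;147,392)$, $(147;49,392)$ & (ii)\\
$(5,30,98,147,1225)$ & $(1225;98,147)$, $(147;98,1225)$ & (ii)\\
 & $(5;30,1225)$, $(30;5,1225)$ & (iii)\\\bottomrule
\end{tabular}
\vspace{0.5em}
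\caption{Each mutation is recorded as the weight of its apex followed by the weights of its edge. The trivial mutations $(147;49,98)$ and $(315;90,225)$ are omitted.}
\label{tab:six}
\end{table}

\begin{thebibliography}{CGKN14}
\bibitem[ACGK12]{ACGK12} M.~Akhtar, T.~Coates, S.~Galkin, and A.~M.~Kasprzyk, \emph{Minkowski polynomials and mutations}, SIGMA \textbf{8} (2012), 094.
\bibitem[AK14]{AK14} M.~Akhtar and A.~M.~Kasprzyk, \emph{Singularity content}, arXiv:1401.5458.
\bibitem[AK16]{AK16} M.~Akhtar and A.~M.~Kasprzyk, \emph{Mutations of fake weighted projective planes}, Proc. Edinb. Math. Soc. (2) \textbf{59} (2016), 271--285.
\bibitem[BS17]{BS17} V.~Batyrev and K.~Schaller, \emph{Stringy Chern classes of singular toric varieties and their applications}, Commun. Number Theory Phys. \textbf{11} (2017), 1--40.
\bibitem[CGKN14]{CGKN14} T.~Coates, S.~Gonshaw, A.~M.~Kasprzyk, and N.~Nabijou, \emph{Mutations of fake weighted projective spaces}, Electron. J. Combin. \textbf{21} (2014), no.~4, P4.14. Our numbering follows arXiv:1312.0921.
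\bibitem[Cho26]{Cho26} Y.~Cho, \emph{Mutation of Fano simplices and Markov type equations}, arXiv:2606.21091.
\bibitem[CLS11]{CLS11} D.~Cox, J.~Little, and H.~Schenck, \emph{Toric varieties}, Graduate Studies in Mathematics, vol.~124, American Mathematical Society, 2011.
\bibitem[DeV19]{DeV19} K.~DeVleming, \emph{Moduli of surfaces in $\Proj^3$}, arXiv:1903.09230.
\bibitem[DLT26]{DLT26} K.~DeVleming, J.~Li, and S.~Torres, \emph{Weighted projective degenerations of $\Proj^n$}, arXiv:2606.21660.
\bibitem[HK24]{HK24} J.~Hausen and K.~Kir\'aly, \emph{$\mathbb{K}^*$-surfaces of Picard number one and integral degree}, arXiv:2411.15079.
\bibitem[HP10]{HP10} P.~Hacking and Y.~Prokhorov, \emph{Smoothable del Pezzo surfaces with quotient singularities}, Compos. Math. \textbf{146} (2010), 169--192.
\bibitem[Ilt12]{Ilt12} N.~O.~Ilten, \emph{Mutations of Laurent polynomials and flat families with toric fibers}, SIGMA \textbf{8} (2012), 047.
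\end{thebibliography}
\end{document}
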